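\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\End}{End}
\title{Real secondary index theory via conjugate tamings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bunke and Schick studied a secondary invariant in $H^j(B;\R/\Z)$ of a real
family of Dirac operators whose complex index vanishes on the $j$-skeleton of
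$B$, and computed it in terms of the real index. We give a short proof of their
theorem. The segment from an invertible perturbation of the family to its complex
conjugate lifts the real index through the Bott sequence, and the eta form is
half the Chern character of this lift. The explicit formulas then follow from
elementary properties of Chern classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{}
A family of Dirac operators with vanishing index can be made invertible by a
smoothing perturbation, called a taming, and local index theory attaches an eta
form to each taming. If the index of a geometric family $\cE$ over $B$ vanishes
on the $j$-skeleton, then the integrals of such forms over $j$-cycles define a
Deligne cohomology class $\hat c_{j+1}(\cE)$, see \cite{Bu}. Suppose that the
fibers are $n$-dimensional spin manifolds, that the twisting bundle is real, and
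that $n+j\equiv 1\pmod 4$. This class is then flat, so that
$$\hat c_{j+1}(\cE)\in H^j(B;\R/\Z)\ .$$

\subsubsection{}
Bunke and Schick \cite[\S\S4.3--4.4]{BS} determined this invariant. Wherever the
complex index vanishes, the real index lifts to a map into $\Omega^nU/O$, and the
invariant is the pull-back of a universal class on that space. They computed the
universal class for all $n$ and $j$ and decided when it is zero. We prove all
these assertions in Theorem \ref{main}.

The proof in \cite{BS}, which is the only one known to us, runs as follows. The
family is replaced by a product family of spheres with the same real index. An
adiabatic limit reduces the problem to vector bundles, where a deformation of
tamings compares the eta form with a transgressed Chern class. The iterated loops
of that class are then evaluated with Cartan's calculation \cite{Ca} of the
cohomology of the spaces $\Omega^nU/O$ and of the maps between them.

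\subsubsection{}
We work with the given family, in the same way for all $n$. Let $Q$ be a taming
of its Dirac operator $D$. The conjugate $\bar Q$ is another taming, and
$\eta^j(\bar Q)=-\eta^j(Q)$. The segment from $D+\bar Q$ to $D+Q$ is reversed by
conjugation and has a real midpoint. It therefore defines a class
$v\in KO^{1-n}$ which lifts the real index, and the usual formula for a change of
taming reads
$$2[\eta^j(Q)]=[\eta^j(Q)-\eta^j(\bar Q)]=\pm\ch_j(v_\C)\ .$$
What remains is to find the parity of one Chern class or one Newton polynomial of
$v_\C$. We need neither an adiabatic limit nor Cartan's cohomology calculations.
Nor do we have to show beforehand that the invariant depends only on the real
index.

\subsubsection{}
Two steps have precursors in \cite{BS}. The case $Q=\bar Q$ of Lemma \ref{sign}
is used in \cite[\S3.1]{BS}, and a vector bundle is compared with its conjugate
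in \cite[\S4.2]{BS}. The description of the Bott sequence by a reflected interval
is due to Atiyah \cite{At}. Clifford-linear operators are the standard way to
treat all $n$ at once \cite{AS,LM}; for their superconnections see \cite{BE}.
For $j=0$ our formula reduces to the known relation between the mod $2$ index and
the reduced eta invariant, compare \cite{Fr}.

\subsubsection{}
Section \ref{prelim} states the background that we quote, essentially Bott
periodicity and the properties of complex eta forms on which the definition of
$\hat c_{j+1}$ rests. The proof occupies Sections \ref{analytic} and
\ref{universal}. It uses no result of \cite{BS}.

\section{Real $K$-theory and local index theory}\label{prelim}

\subsection{Characteristic classes}

\subsubsection{}
Throughout, $n,k\ge0$ are integers, and
$$j:=4k+1-n\ge 0\ ,\qquad m:=\lfloor j/2\rfloor+1\ .$$
The symbol $\pm$ stands for a sign which depends only on degrees and
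conventions. We regard a cohomology class with coefficients in $\Q/\Z$ or
$\R/\Z$ as a homomorphism on integral homology. If $s$ is an integral class, then
$[\frac12s]$ denotes the class $Z\mapsto\frac12\langle s,Z\rangle \bmod\Z$. It
depends only on $s$ modulo torsion and modulo $2$. For this reason the signs will
not matter.

\subsubsection{}
As in \cite{BS}, characteristic classes are indexed by their degree. For
$\xi\in K^0(X)$ put $C(t):=\sum_{l\ge0}c_{2l}(\xi)t^l$. The Newton classes
$s_{2l}(\xi)\in H^{2l}(X;\Z)$ are given by $s_0:=\rk$ and
\begin{equation}\label{newton}
\sum_{l\ge1}(-1)^{l-1}s_{2l}(\xi)\,t^l=t\,C'(t)/C(t)\ .
\end{equation}
For $\xi\in K^{-1}(X)=\tilde K^0(\Sigma X_+)$ let $s_{2l-1}(\xi)=c_{2l-1}(\xi)$
be the desuspension of $c_{2l}(\xi)$. These definitions extend to all $K^q$ by
periodicity. Since products vanish on a suspension, in both parities we have the
rational identity
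\begin{equation}\label{sch}
s_p=\pm\lfloor p/2\rfloor!\,\ch_p\ .
\end{equation}

\subsection{The Bott sequence and the space $U/O$}

\subsubsection{}
Let $X$ be a finite complex, and give $I:=[-1,1]$ the involution $t\mapsto-t$.
We write $v\mapsto v_\C$ for complexification and $r$ for realification, so that
$r(u)_\C=u+\bar u$. We use Bott periodicity in the following form; see
\cite[\S\S2--3]{At}, \cite{Bo} and \cite[Ch.~III]{Ka}.

\begin{fact}\label{bott}
\begin{enumerate}
\item There is a natural isomorphism
$$KR^q(X\times I,X\times\partial I)\cong KO^{q+1}(X)$$
under which forgetting the involution becomes complexification. Restriction to
$X\times\{0\}$ becomes the map $\rho$ in the exact sequence
$$K^{q+1}(X)\xrightarrow{\ r\ }KO^{q+1}(X)\xrightarrow{\ \rho\ }KO^q(X)
\longrightarrow K^q(X)\ .$$
\item For $q\equiv0,-2,-4,-6\pmod 8$ the functor $KO^q$ is represented by
$\Z\times BO$, $O/U$, $\Z\times BSp$, $Sp/U$. Complexification is induced,
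respectively, by tensoring with $\C$, by the inclusion of the fiber of
$BU\to BO$, by forgetting the quaternionic structure, and by the inclusion of the
fiber of $BU\to BSp$.
\end{enumerate}
\end{fact}

\subsubsection{}\label{paths}
Complex conjugation acts on the Grassmannian model of $BU$ with fixed set $BO$.
We replace the inclusion $BO\subset BU$ by the fibration
$$p\colon P:=\{\gamma\colon[0,1]\to BU\mid\gamma(0)\in BO\}\to BU\ ,\qquad
p(\gamma):=\gamma(1)\ ,$$
and take its fiber as our model of $U/O$. By setting
$\gamma(-t):=\overline{\gamma(t)}$ we identify this fiber with the space of
equivariant maps $(I,\partial I)\to(BU,*)$. As $\Z\times BU$ classifies $KR^0$,
Fact \ref{bott} gives
$$[X,\Omega^nU/O]=KO^{1-n}(X)\ .$$
Here $\rho$ is induced by the fiber inclusion $U/O\to P\simeq BO$, and
complexification is induced by the map $\alpha\colon U/O\to\Omega BU\simeq U$
which forgets equivariance.

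Over $U(N)/O(N)$ the equivariant loops describe the complexification of
$U(N)\times_{O(N)}\R^N$, trivialized by $[g,x]\mapsto gx$ at one end of $I$ and
by $[g,x]\mapsto\bar gx$ at the other. Hence
$\alpha(gO(N))=g\bar g^{-1}=gg^{\mathsf T}$ up to homotopy.

\subsubsection{}\label{generators}
The answer will be expressed in the classical generators, normalized as in
\cite[Appendix~B]{BS}. On $U/O$ they are $a_{4l+1}:=\alpha^*c_{4l+1}$ (see also
\ref{basis}). On $Sp$ they are the restrictions $y_{4l+3}$ of the classes
$c_{4l+3}$ on $U$. On $Sp/U$ they are the pull-backs $c_{2l}$ of the Chern
classes on $BU$.

\subsection{Tamings and eta forms}

\subsubsection{}
A \emph{real geometric family} $\cE$ over a manifold $B$ is a bundle $E\to B$ of
closed $n$-manifolds with a vertical orientation, spin structure and metric, a
horizontal distribution, and a Euclidean bundle $W\to E$ with metric connection.
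Let $Cl_n$ be the real Clifford algebra with $e_i^2=-1$, and put
$$\cS:=(P_{Spin}\times_{Spin(n)}Cl_n)\otimes_\R W\ .$$
This is a real $\Z/2$-graded bundle with a right action of $Cl_n$. Its fiberwise
Dirac operator $D$ is odd and selfadjoint and commutes with this action. It
defines $\ind_\R(\cE)\in KO^{-n}(B)$, whose complexification is the usual index
$\ind(\cE)$; see \cite{AS} and \cite[\S\S II.7, III.10, III.16]{LM}.

Let $\omega$ be left Clifford multiplication by the vertical volume element. It
is a real endomorphism of $\cS$. (For $n=0$ the fibers consist of signed points,
and the sign gives both $\omega$ and the grading.)

\begin{ddd}
A \emph{taming} is a smooth family $Q$ of odd selfadjoint fiberwise smoothing
operators on $\cS\otimes\C$ which commute with the right action of $Cl_n$, such
that $D+Q$ is invertible.
\end{ddd}

\subsubsection{}
This is equivalent to the definition in \cite{Bu,BS}, which uses the irreducible
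complex spinor module $S$. Indeed, put $\tau:=i^{\lceil n/2\rceil}\omega$, so
that $\tau^2=1$. If $n$ is even, then $Cl_n\otimes\C=\End(S)$. The operators
commuting with the right action are exactly those induced by operators on
$S$-valued spinors, and $\tau$ is the chirality. If $n$ is odd, then
$Cl_n\otimes\C=\End(S)\otimes\C[\tau]$ with $\tau$ odd. The operators in question
are now the sums $K_0+\tau K_1$, where $K_0,K_1$ act on $S$-valued spinors, and
$\tau$ is the auxiliary odd variable of the superconnection formalism.

The trace used in local index theory is the supertrace on $S$-valued spinors in
the first case, and $K_0+\tau K_1\mapsto\Tr K_1$ in the second. In terms of the
ordinary trace on sections of $\cS\otimes\C$, both are given by
\begin{equation}\label{trace}
\tr(K)=(i/2)^{\lceil n/2\rceil}\Tr(\omega K)\ .
\end{equation}

\subsubsection{}
The tamed Bismut superconnection is
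$$A_u(Q):=u\,(D+\chi(u)Q)+\nabla+\kappa/4u\ ,\qquad u>0\ .$$
Here $\nabla$ is the usual metric connection on fiberwise sections, $\kappa$ is
Clifford multiplication by the curvature of the horizontal distribution, and
$\chi$ is a real cut-off function with $\chi(u)=0$ for $u\le1$ and $\chi(u)=1$
for $u\ge2$. Note that $D$, $\nabla$ and $\kappa$ are defined on the real bundle
$\cS$. The component of degree $j$ of the eta form \cite{BC,Bu} is
\begin{equation}\label{eta}
\eta^j(Q):=\lambda\,(2\pi i)^{-\lceil j/2\rceil}\int_0^\infty
\tr\bigl(\partial_uA_u(Q)\,e^{-A_u(Q)^2}\bigr)^{[j]}\,du\ ,
\end{equation}
where $\lambda=\pm1$ for even $n$ and $\lambda=\pm\pi^{-1/2}$ for odd $n$.

\subsubsection{}\label{segment}
Suppose that the base is a compact manifold $X$, possibly with boundary. Two
tamings $Q_-,Q_+$ give the family
$$D_t:=D+\tfrac{1-t}2\,Q_-+\tfrac{1+t}2\,Q_+\ ,\qquad t\in I\ ,$$
which is invertible over $X\times\partial I$. Its index is a class
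$$\delta(Q_-,Q_+)\in K^{-n}(X\times I,X\times\partial I)\cong K^{1-n}(X)\ .$$
Explicitly, it is the class of the Kasparov module $\psi(D_t)$, where
$\psi\colon\R\to[-1,1]$ is an odd continuous function which equals the sign
function outside a common spectral gap of $D_{-1}$ and $D_1$. If
$\overline{D_t}=D_{-t}$, then this module is Real in the sense of \cite{Kas}, and
it defines a class in $KR^{-n}(X\times I,X\times\partial I)$.

We quote the following statements from complex index theory.

\begin{fact}\label{local}
\begin{enumerate}
\item If $\ind(\cE)=0$ in $K^{-n}(X)$, then a taming exists. (For $n=0$ one may
first have to add a trivial bundle of graded rank zero.)
\item The eta form is real and natural under pull-back, and its differential is
the local index form
$\Omega(\cE)=\int_{E/B}\hat A(\nabla^{T^vE})\ch(\nabla^{W\otimes\C})$.
\item For any two tamings,
$[\eta^j(Q_+)-\eta^j(Q_-)]=\pm\ch_j\delta(Q_-,Q_+)$ in $H^j(X;\R)$.
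\end{enumerate}
\end{fact}

For (1) and (2) see \cite{Bu}. Statement (3) is \cite[Corollary~4.19]{Bu}, where
$\delta$ appears as the index of the associated family on the cylinder. The
agreement of the two descriptions of $\delta$ is the equality of index and
spectral flow \cite{Wa}, \cite[\S2]{vdD}. For (3) in the language of spectral
sections see \cite[Theorem~2.9]{DZ} and \cite[Theorem~0.2]{Liu}. The case where
$X$ has boundary follows from the closed case, since $X$ is a homotopy retract of
its double.

\section{The analytic invariant}\label{analytic}

\subsection{The class $\hat c_{j+1}(\cE)$}

\subsubsection{}\label{carry}
Let $\cE$ be a real geometric family over $B$ whose complex index vanishes on
the $j$-skeleton. Every smooth $j$-cycle in $B$ has the form $f_*Z$, where
$f\colon X\to B$ is a smooth map from a compact manifold with
$f^*\ind(\cE)=0$. One can take for $X$ a thickening of the cycle.

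\begin{ddd}[{\cite[\S1.4]{Bu}}]\label{defc}
The differential character $\hat c_{j+1}(\cE)$ is given by
$$\hat c_{j+1}(\cE)(f_*Z):=(-1)^{m-1}(m-1)!\int_Z\eta^j(Q)\ \bmod\Z\ ,$$
where $Q$ is any taming of $f^*\cE$.
\end{ddd}

Its curvature is a multiple of $\Omega^{j+1}(\cE)$. This form is zero, because
the integrand of $\Omega(\cE)$ lives in degrees divisible by $4$, whereas
$n+j+1=4k+2$. Thus $\hat c_{j+1}(\cE)\in H^j(B;\R/\Z)$.

\subsection{The conjugate taming}

\subsubsection{}
Complex conjugation on $\cS\otimes\C$ is antiunitary. It commutes with $D$, with
the grading, and with the right action of $Cl_n$. Hence the conjugate $\bar Q$ of
a taming $Q$ is again a taming.

\begin{lem}\label{sign}
We have $\eta^j(\bar Q)=-\eta^j(Q)$.
\end{lem}

\begin{proof}
The number $\lceil n/2\rceil+\lceil j/2\rceil=2k+1$ is odd. By \eqref{trace} and
\eqref{eta}, $\eta^j(Q)$ is therefore a purely imaginary constant times
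$$\int_0^\infty\Tr\bigl(\omega\,\partial_uA_u(Q)\,e^{-A_u(Q)^2}\bigr)^{[j]}\,du\ .$$
Since $\bar\omega=\omega$ and $\overline{A_u(Q)}=A_u(\bar Q)$, replacing $Q$ by
$\bar Q$ conjugates this integral. So $\eta^j(\bar Q)=-\overline{\eta^j(Q)}$, and
$\eta^j(Q)$ is real.
\end{proof}

\subsubsection{}
Let $f\colon X\to B$ be a smooth map from a compact manifold with
$f^*\ind(\cE)=0$. By Fact \ref{bott} there is a class $v\in KO^{1-n}(X)$ with
$\rho(v)=f^*\ind_\R(\cE)$.

\begin{prop}\label{half}
For every such $v$ we have $f^*\hat c_{j+1}(\cE)=[\frac12s_j(v_\C)]$.
\end{prop}

\begin{proof}
We first check that the right-hand side does not depend on $v$. Two choices
differ by $r(u)$ for some $u\in K^{1-n}(X)$, so their complexifications differ by
$u+\bar u$. Conjugation acts on $\ch_j$ by a sign. By \eqref{sch}, the class
$s_j(v_\C)$ thus changes modulo torsion by $0$ or by $2s_j(u)$.

Now choose a taming $Q$ of $f^*\cE$ and consider
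$$D_t:=D+\tfrac{1-t}2\,\bar Q+\tfrac{1+t}2\,Q\ .$$
We have $\overline{D_t}=D_{-t}$. By \ref{segment} this family defines a class
$$v\in KR^{-n}(X\times I,X\times\partial I)=KO^{1-n}(X)
\quad\text{with}\quad v_\C=\delta(\bar Q,Q)\ .$$
The operator $D_0$ is a real smoothing perturbation of $D$, and hence
$\rho(v)=f^*\ind_\R(\cE)$. Lemma \ref{sign} and Fact \ref{local}(3) give
$$2[\eta^j(Q)]=[\eta^j(Q)-\eta^j(\bar Q)]=\pm\ch_j(v_\C)\ .$$
By \eqref{sch} this means $(m-1)!\,[\eta^j(Q)]=\pm\frac12s_j(v_\C)$, and
Definition \ref{defc} gives the assertion.
\end{proof}

By \ref{carry}, the proposition determines $\hat c_{j+1}(\cE)$ on every cycle of
$B$. In particular this class depends only on $\ind_\R(\cE)$, does so additively
and naturally, and is annihilated by $2$.

\section{The universal classes}\label{universal}

\subsection{Transgression}

\subsubsection{}\label{trans}
In \cite{BS} the universal classes are defined by transgression in the fibration
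$U/O\to P\to BU$ of \ref{paths}. Let $z$ be a rational singular cocycle on
$(BU,*)$ representing $c_{4k+2}$. The rational cohomology of $P\simeq BO$ is
concentrated in degrees divisible by $4$. Hence $p^*z=db$ for some cochain $b$,
and
$$T(c_{4k+2}):=[b|_{U/O}]\in H^{4k+1}(U/O;\Q)$$
is independent of the choices. We write $\Omega\colon H^*(Y)\to H^{*-1}(\Omega Y)$
for the cohomology suspension.

\begin{ddd}
The \emph{universal class} is
$$\bar d_{n,j}:=\Bigl[\frac{(m-1)!}{(2k)!}\,\Omega^nT(c_{4k+2})\Bigr]
\in H^j(\Omega^nU/O;\Q/\Z)\ .$$
\end{ddd}

\subsubsection{}
The reflection used in Proposition \ref{half} computes this class as well.

\begin{lem}\label{univ}
If $g\colon X\to\Omega^nU/O$ represents $v\in KO^{1-n}(X)$, then
$g^*\bar d_{n,j}=[\frac12s_j(v_\C)]$.
\end{lem}

\begin{proof}
Conjugation acts on $c_{4k+2}$ by $-1$. After averaging we may assume that it
sends $z$ to $-z$. Then $z$ vanishes on $BO$. For a chain $Z$ in $P$ let $hZ$ be
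the prism in $BU$ swept out by its paths, so that
$\partial h+h\partial=p_*-(\mathrm{ev}_0)_*$. We can therefore take $b=z\circ h$.
If $Z$ is a cycle in $U/O$, then the corresponding equivariant loops sweep out
the cycle $hZ-\overline{hZ}$. Thus
$$\langle\alpha^*c_{4k+1},Z\rangle=\pm z(hZ-\overline{hZ})=\pm2\,b(Z)\ .$$
By \eqref{sch} we get $T(c_{4k+2})=\pm\frac12(2k)!\,\alpha^*\ch_{4k+1}$. The
Chern character commutes with suspension, so
$g^*\Omega^nT(c_{4k+2})=\pm\frac12(2k)!\ch_j(v_\C)$. Now apply \eqref{sch} again.
\end{proof}

\subsection{Explicit calculation}

\subsubsection{}
We can now state and prove the theorem of Bunke and Schick.

\begin{theorem}\label{main}
Let $n,k\ge0$ and $j=4k+1-n\ge0$.
\begin{enumerate}
\item Let $\cE$ be a real geometric family of fiber dimension $n$ over $B$ whose
complex index vanishes on the $j$-skeleton. If $f\colon X\to B$ is a map from a
CW-complex and $g\colon X\to\Omega^nU/O$ lifts the classifying map of
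$f^*\ind_\R(\cE)$, then
$$f^*\hat c_{j+1}(\cE)=g^*\bar d_{n,j}\quad\text{in }H^j(X;\R/\Z)\ .$$
These identities determine $\hat c_{j+1}(\cE)$.
\item The universal classes are as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
n\bmod8&j\bmod4&\Omega^nU/O&\bar d_{n,j}\\ \hline
0&1&U/O&[\frac12a_j]\\
1&0&\Z\times BO&[\frac12\rk]\text{ if }j=0,\quad 0\text{ if }j>0\\
2&3&O&0\\
3&2&O/U&0\\
4&1&U/Sp&0\\
5&0&\Z\times BSp&0\\
6&3&Sp&[\frac12y_j]\\
7&2&Sp/U&[\frac12\sum_{0\le b<j/4}c_{2b}\,c_{j-2b}]
\end{array}$$
\item Every class not listed as $0$ is non-zero. In each of these cases there is
a family of fiber dimension $n$ over a closed manifold with
$\hat c_{j+1}(\cE)\ne0$.
\end{enumerate}
\end{theorem}

\subsubsection{}
\begin{proof}[Proof of (1) and (2)]
Both assertions can be tested on cycles, hence on finite complexes $X$, and a
finite complex is homotopy equivalent to a compact manifold with boundary. So (1)
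follows from Proposition \ref{half}, Lemma \ref{univ} and \ref{carry}.

For (2) let $v\in KO^{1-n}(X)$ and $\xi:=v_\C$. By Lemma \ref{univ} we must find
$s_j(\xi)$ modulo torsion and modulo $2$. If $n$ is even, we regard $v$ as an
element of $\widetilde{KO}{}^{2-n}(\Sigma X_+)$ and $\xi$ as a virtual bundle on
$\Sigma X_+$. The structure of $\xi$ is given by Fact \ref{bott}(2).

\smallskip\noindent\emph{The cases $n\equiv0,6$.}
Here $s_j=c_j$ is pulled back along $U/O\to U$ or $Sp\to U$. By
\ref{generators} this gives $a_j$ or $y_j$.

\smallskip\noindent\emph{The cases $n\equiv1,5$.}
The class $\xi$ has a real or quaternionic structure, so $\xi=\bar\xi$ and
$C(t)=C(-t)$. Modulo torsion, $C(t)$ is thus a series in $t^2$ and $C'(t)$ is
divisible by $2$. By \eqref{newton} so is $s_j(\xi)$ for $j>0$. Finally,
$s_0(\xi)$ is the real rank of $v$ if $n\equiv1$, and twice the quaternionic rank
if $n\equiv5$.

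\smallskip\noindent\emph{The cases $n\equiv2,3,4$.}
The total Chern class of $\xi$ reduces modulo $2$ to the total Stiefel--Whitney
class $w(r\xi)$. If $n\equiv3,4$, then $\xi$ comes from the fiber of $BU\to BO$,
so $w(r\xi)=1$. If $n\equiv2$, then $w(r\xi)=w(2v)=w(v)^2=1$, since products
vanish on $\Sigma X_+$. In all three cases every Chern class of $\xi$ of positive
degree is divisible by $2$. As $j>0$, so is $s_j(\xi)$.

\smallskip\noindent\emph{The case $n\equiv7$.}
Now $\xi$ comes from the fiber of $BU\to BSp$. Hence $\xi+\bar\xi=0$, and
$1/C(t)=C(-t)\equiv C(t)$ modulo $2$. Write $j=2l$. By \eqref{newton},
$$s_j(\xi)\equiv\sum_{b=0}^{l}b\,c_{2b}(\xi)\,c_{j-2b}(\xi)\pmod2\ .$$
Since $l$ is odd, exactly one of $b$ and $l-b$ is odd. So each unordered pair
$\{b,l-b\}$ contributes once, which is the stated formula.
\end{proof}

\subsection{Nontrivial examples}

\subsubsection{}
All examples with $j>0$ will come from the closed connected manifolds
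$\Lambda_N:=U(N)/O(N)$ with $N$ odd. They are orientable, because the isotropy
representation $\mathrm{Sym}^2\R^N$ has determinant $\det^{N+1}=1$. The next
lemma belongs to the classical theory of the Maslov--Arnold classes
\cite{Ca,Fu}. We give a direct proof.

\begin{lem}\label{degree}
For $l\ge0$ we have
$\langle a_1a_5\cdots a_{4l+1},[\Lambda_{2l+1}]\rangle=\pm1$.
\end{lem}

\begin{proof}
Put $N=2l+1$. The map $\alpha$ identifies $\Lambda_N$ with the manifold of
symmetric matrices in $U(N)$. For $N=1$ this is all of $U(1)$ and the claim is
clear. Let $N\ge3$. Since the top Chern class is the Euler class,
$c_{2N-1}\in H^{2N-1}(U(N);\Z)$ is the pull-back of a generator under the first
column $U(N)\to S^{2N-1}$. So $a_{4l+1}$ is the pull-back of a generator under
$$\phi\colon\Lambda_N\to S^{2N-1}\ ,\qquad\phi(M):=Me_1\ .$$
For $\zeta\in\C$ with $|\zeta|<1$ and $M'\in\Lambda_{N-2}$ put
$$M_\zeta:=\begin{pmatrix}\zeta&\sqrt{1-|\zeta|^2}\\
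\sqrt{1-|\zeta|^2}&-\bar\zeta\end{pmatrix}\oplus M'\ \in\Lambda_N\ .$$
A symmetric unitary matrix with first column $e_2$ has second column $e_1$. Hence
$\phi^{-1}(e_2)$ consists of the matrices $M_0$ and is a copy of $\Lambda_{N-2}$.

The value $e_2$ is regular. Indeed, varying $\zeta$ moves $\phi$ in the
directions $\C e_1$. For unitary $u$ fixing $e_1$ we have
$\phi(uM_0u^{\mathsf T})=ue_2$, which gives the remaining directions. Therefore
$a_{4l+1}$ is Poincar\'e dual to $\pm[\Lambda_{N-2}]$. The classes
$a_1,\dots,a_{4l-3}$ restrict to the classes of the same name on $\Lambda_{N-2}$,
and the claim follows by induction.
\end{proof}

\subsubsection{}
\begin{proof}[Proof of Theorem \ref{main}(3)]
We first find a closed manifold $X$ and a class $v\in KO^{1-n}(X)$ such that
$s_j(v_\C)$ is odd on some cycle. For $n\equiv1$ and $j=0$ take a point and
$v=1$.

For $n\equiv0$ and $j=4l+1$ let $v\in KO^1(\Lambda_{2l+1})$ be given by the
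inclusion into $U/O$. By Lemma \ref{degree}, the class $s_j(v_\C)=a_{4l+1}$ takes
the value $\pm1$ on $Z:=a_1a_5\cdots a_{4l-3}\cap[\Lambda_{2l+1}]$. Equivalently,
$\langle\ch(v_\C),Z\rangle=\pm1/(2l)!$.

Let $\theta\in KO^1(S^1)$ be the suspension of $1$, and consider
$$v\times\theta\in KO^2(\Lambda_{2l+1}\times S^1)\ ,\qquad
v\times\theta\times\theta\in KO^3(\Lambda_{2l+1}\times S^1\times S^1)\ .$$
These classes belong to the cases $n\equiv7$, $j=4l+2$ and $n\equiv6$, $j=4l+3$.
In both cases \eqref{sch} shows that $s_j$ takes the odd value
$\pm(2l+1)!/(2l)!=\pm(2l+1)$ on the product of $Z$ with the circles. By Lemma
\ref{univ}, all the universal classes in question are non-zero.

We realize these examples by the sphere construction which is also used in
\cite[\S3.1]{BS}. Represent
$\rho(v)\in KO^{-n}(X)=KO^0(S^n\times X,*\times X)$ by the difference of a real
bundle $W$ and a trivial bundle. Let $\cE$ be the family $S^n\times X\to X$ with
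the bounding spin structure, twisted by $W$. The untwisted family has real index
zero, so the real family index theorem \cite{AS5}, \cite[\S III.16]{LM} gives
$\ind_\R(\cE)=\pm\rho(v)$. Its complexification vanishes, and
$\hat c_{j+1}(\cE)\ne0$ by Proposition \ref{half}.
\end{proof}

\subsection{Comparison with the classical characteristic classes}

\subsubsection{}\label{basis}
Lemma \ref{degree} also confirms that the classes $a_{4l+1}$ generate
$H^*(U/O;\Z)$ modulo torsion. On $\Lambda_{2l+1}$, a square-free monomial in
$a_1,\dots,a_{4l+1}$ pairs to $\pm1$ with the complementary monomial and to $0$
with all others. The square-free monomials are therefore a basis of a direct
summand of $H^*(U/O;\Z)/\mathrm{torsion}$. This summand has full rank, because
$U/O$ is an H-space whose rational homotopy has rank one in the degrees $4l+1$
and is zero otherwise.

\subsubsection{}
For completeness we recall from \cite[\S4.1]{BS} how the case $n\equiv0$ is
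rewritten in terms of Stiefel--Whitney classes. On $BO$ the class $c_{4k+2}$ is
the integral Bockstein of $w_{2k}w_{2k+1}$, see \cite[\S15]{MS}. If $z$ in
\ref{trans} is chosen integral, there is thus an integral cochain $b'$ with
$db'=2p^*z$ whose reduction modulo $2$ represents $w_{2k}w_{2k+1}$. Taking
$b=\frac12b'$, we see that $\bar d_{0,4k+1}$ is the image of
$w_{2k}w_{2k+1}|_{U/O}$ under the inclusion of coefficients $\Z/2\to\Q/\Z$.

\end{document}
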